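\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\iu}{\sqrt{-1}\,}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bxi}{\boldsymbol \xi}
\newcommand{\bet}{\boldsymbol \eta}
\newcommand{\bze}{\boldsymbol \zeta}
\newcommand{\bo}{\boldsymbol 0}

\begin{document}

\title[Multidimensional Riesz-Raikov sums]
{A short proof of the central limit theorem for multidimensional Riesz-Raikov sums}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By means of cumulants, we give a short proof of Fukuyama's central limit theorem
for $\sum f(A^k\bx)$, where $A$ is a real expanding matrix and $f$ is periodic.
The proof applies whenever all eigenvalues of $A$ have modulus greater than one.
\end{abstract}

\maketitle

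\section{Introduction}

If $\theta>1$ and $f$ is a sufficiently regular function of period one and mean zero,
the Riesz-Raikov sums $\sum_{k=1}^N f(\theta^kx)$ are asymptotically normal.
This is due to Fortet \cite{fortet} and Kac \cite{kac} for integer $\theta$,
and to Petit \cite{petit} and Fukuyama \cite{1994F} for real $\theta$.
Fukuyama and Kuri \cite{2015F} treated complex $\theta$,
and Fukuyama \cite{2018F} replaced $\theta$ by a real expanding matrix.
The purpose of this note is to give a short proof of the last result.

We write points $\bx\in\mathbf R^d$ as columns and frequencies $\bxi$ as rows, and put
$e_{\bxi}(\bx)=\exp(2\pi\iu\bxi\bx)$.
In \cite{2018F}, a real $d\times d$ matrix $A$ is called expanding if
\begin{equation}\label{Eq:exp}
\|A\bx\|_2\ge q\|\bx\|_2\quad(\bx\in\mathbf R^d)
\end{equation}
for some $q>1$. In this case $A^{-1}$ is a strict contraction, and hence
\begin{equation}\label{Eq:eig}
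\text{every eigenvalue of $A$ has modulus greater than one.}
\end{equation}
We shall use only (\ref{Eq:eig}).

Let $f$ be a real valued $\mathbf Z^d$-periodic function which is square integrable and has
mean zero on $[\,0,1)^d$. We write $\|\cdot\|_{L^2}$ for the norm of $L^2[\,0,1)^d$.
The Fourier series of $f$ and its partial sums are
$$
f\sim\sum_{\bxi\in\mathbf Z^d}\widehat f(\bxi)e_{\bxi}
\quad\text{and}\quad
f_a=\sum_{\bxi\in\mathbf Z^d\cap[-a,a]^d}\widehat f(\bxi)e_{\bxi}\quad(a>0).
$$
The regularity condition is the same as in \cite{2018F}:
\begin{equation}\label{Eq:dini}
\sum_{m=1}^\infty\|f-f_{2^m}\|_{L^2}<\infty.
\end{equation}
The limiting variance will be
\begin{equation}\label{Eq:lv}
\sigma^2(f)=\sum_{l\ge0}(2-\delta_{0,l})c_l(f),
\quad\text{where}\quad
c_l(f)=\sum_{\substack{\bxi,\bxi'\in\mathbf Z^d\\ \bxi+\bxi'A^l=\bo}}
\widehat f(\bxi)\widehat f(\bxi').
\end{equation}
Let $\Phi_v$ be the distribution function of $N(0,v)$, where $N(0,0)$ is the unit mass at $0$.
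Let $\Leb$ be the Lebesgue measure, and put
$$
X_N(\bx)=\frac1{\sqrt N}\sum_{k=1}^Nf(A^k\bx).
$$

\begin{theorem}\label{thm:main}
Suppose that the real matrix $A$ satisfies (\ref{Eq:eig}),
and that $f$ is as above and satisfies (\ref{Eq:dini}).
Then the series (\ref{Eq:lv}) converges absolutely, and every bounded measurable set
$\Gamma\subset\mathbf R^d$ satisfies
\begin{gather}
\lim_{N\to\infty}\int_\Gamma X_N(\bx)^2\,d\bx=\Leb(\Gamma)\,\sigma^2(f),
\label{Eq:limvar}
\\
\lim_{N\to\infty}\Leb\{\bx\in\Gamma\mid X_N(\bx)\le t\}=\Leb(\Gamma)\,\Phi_{\sigma^2(f)}(t).
\label{Eq:CLT}
\end{gather}
Here $t$ is any real number if $\sigma^2(f)>0$, and any non-zero real number if $\sigma^2(f)=0$.
\end{theorem}

Under (\ref{Eq:exp}) this is Theorem 1.1 of \cite{2018F}.
That (\ref{Eq:eig}) suffices was conjectured in the introduction of that paper.

The proof in \cite{2018F} uses the real Jordan form of $A$, a maximal fourth moment inequality,
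a martingale approximation of growing blocks, a Strassen type invariance principle,
and an estimate for the increments of the Wiener process.
On the way it gives an almost sure invariance principle for trigonometric polynomials,
which we do not recover.
We replace all of these tools by Lemma \ref{lem:vanish}.
It says that, under a density whose Fourier transform has bounded support,
a joint cumulant of the variables $f_a(A^k\bx)$ is exactly zero unless its indices are close
together. The method of moments then applies.

Cumulants were applied to endomorphisms of compact abelian groups by Leonov \cite{leonov}.
His method rests on mixing of all orders and on splitting the indices into distant clusters;
see Cohen and Conze \cite{cohenconze}, and Bj\"orklund and Gorodnik \cite{bg}.
The closest arguments to ours concern lacunary sequences of integers.
Prochno and Strzelecka \cite{ps} bound cumulants through an exact factorization of moments
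when consecutive ratios are integers.
Aistleitner, Kabluchko, and Prochno \cite{akp} split the indices at a large gap and obtain
linear growth of cumulants for sequences with a transcendental ratio limit and for certain
recursive sequences.
Our contribution is to make this approach work for real matrices,
where $A$ need not act on the torus.
We take from \cite{2018F} the idea of dominating $\mathbf 1_\Gamma$ by a Fej\'er type kernel,
and the passage from $f_a$ to $f$ in Section \ref{sec:var} follows Section 5 of that paper.
Both are proved in full here.

\section{Fej\'er kernels and other preliminaries}

There are $q>1$ and a norm $\|\cdot\|$ on row vectors such that
\begin{equation}\label{Eq:norm}
\|\bxi A\|\ge q\|\bxi\|
\quad\text{and}\quad
\|\bxi\|\ge\|\bxi\|_2
\quad\text{for all }\bxi.
\end{equation}
Indeed, take $q>1$ smaller than the modulus of every eigenvalue of $A$, and put
$\|\bxi\|=\sum_{n\ge0}q^n\|\bxi A^{-n}\|_2$.
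The series converges because the spectral radius of $qA^{-1}$ is less than one,
and $\|\bxi A\|=\|\bxi A\|_2+q\|\bxi\|$.

Since (\ref{Eq:limvar}) and (\ref{Eq:CLT}) are trivial for null sets, we fix a bounded
measurable $\Gamma$ with $\Leb(\Gamma)>0$.
Let $P_\Gamma$ be the probability measure with density
$w_\Gamma=\mathbf 1_\Gamma/\Leb(\Gamma)$, and $E_\Gamma$ its expectation.

We call a probability density $w$ on $\mathbf R^d$ \emph{band-limited} if
$\widehat w(\bxi)=\int e_{\bxi}w\,d\bx$ vanishes outside a bounded set.
The Fej\'er kernels are such densities:
$$
\rho_\lambda(\bx)=\lambda^d\prod_{i=1}^d\Bigl(\frac{\sin\pi\lambda x_i}{\pi\lambda x_i}\Bigr)^2,
\qquad
\widehat\rho_\lambda(\bxi)=\prod_{i=1}^d\max\Bigl(1-\frac{|\xi_i|}\lambda,0\Bigr)
\qquad(\lambda>0).
$$
Hence $w_\Gamma*\rho_\lambda$ is also band-limited.
As the kernels form an approximate identity,
\begin{equation}\label{Eq:approx}
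\|w_\Gamma-w_\Gamma*\rho_\lambda\|_{L^1(\mathbf R^d)}\to0\quad(\lambda\to\infty).
\end{equation}
On the other hand, if $\lambda$ is small enough, then $\rho=\rho_\lambda$ is bounded away from
zero on $\Gamma$, and for some constant $D$ we have
\begin{equation}\label{Eq:rho}
w_\Gamma\le D\rho
\quad\text{and}\quad
\widehat\rho(\bxi)=0\quad\text{for }\|\bxi\|\ge1/2.
\end{equation}

Finally we recall cumulants (see e.g.\ Chapter 3 of \cite{pt}).
For bounded complex random variables $Y_1,\dots,Y_r$, put $Y_I=\prod_{j\in I}Y_j$,
with $Y_\emptyset=1$. Their joint cumulant is
\begin{align*}
\kappa(Y_1,\dots,Y_r)
&=\frac{\partial^r}{\partial t_1\cdots\partial t_r}
\log E\prod_{j=1}^r(1+t_jY_j)\bigg|_{t_1=\dots=t_r=0}
\\
&=\sum_{\{I_1,\dots,I_p\}}(-1)^{p-1}(p-1)!\,EY_{I_1}\cdots EY_{I_p},
\end{align*}
where the sum is over all partitions of $\{1,\dots,r\}$.
It is symmetric and multilinear, and $\kappa_r(Y)=\kappa(Y,\dots,Y)$ is the usual
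$r$-th cumulant of $Y$. We need two standard facts.

\begin{itemize}
\item[(K1)]
\emph{Let $1\le s<r$. If $E(Y_IY_J)=EY_I\,EY_J$ for all $I\subset\{1,\dots,s\}$ and
$J\subset\{s+1,\dots,r\}$, then $\kappa(Y_1,\dots,Y_r)=0$.}
Indeed, the logarithm above is then a function of $t_1,\dots,t_s$ plus a function of
$t_{s+1},\dots,t_r$.
\item[(K2)]
\emph{If each $Z_N$ is a bounded real random variable, $\kappa_2(Z_N)\to v$, and
$\kappa_r(Z_N)\to0$ for all $r\ne2$, then the moments and the law of $Z_N$ converge to those of
$N(0,v)$.}
Since moments are polynomials in cumulants, this is the method of moments
(Theorem 30.2 of \cite{bill}). The case $v=0$ is included.
\end{itemize}

\section{Cumulant estimates}

In this section we fix $a$ and put
$$
g_k(\bx)=f_a(A^k\bx),\qquad X_N^a=\frac1{\sqrt N}\sum_{k=1}^Ng_k.
$$

\begin{lemma}\label{lem:vanish}
Take expectations with respect to a fixed band-limited density.
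For each $r\ge2$ there is an integer $L_r$ such that
$\kappa(g_{k_1},\dots,g_{k_r})=0$ for all $k_1,\dots,k_r\ge1$ with
$\max_jk_j-\min_jk_j>L_r$.
\end{lemma}

\begin{proof}
The polynomial $f_a$ has finitely many frequencies.
By multilinearity and symmetry, it is therefore enough to fix $\bxi_1,\dots,\bxi_r$
and to prove the assertion for $\kappa(Y_1,\dots,Y_r)$, where
$$
Y_j=e_{\bxi_jA^{k_j}}\quad\text{and}\quad k_1\ge\dots\ge k_r\ge1.
$$
Suppose that it fails. Then $\kappa(Y_1,\dots,Y_r)\ne0$ along a sequence of tuples
$(k_1,\dots,k_r)$ with $k_1-k_r\to\infty$, and in particular $k_1\to\infty$.
After passing to a subsequence, there is $1\le s<r$ such that $k_1-k_j$ is constant for
$j\le s$ and tends to infinity for $j>s$.

For $I\subset\{1,\dots,s\}$ and $J\subset\{s+1,\dots,r\}$, put
$$
\bet=\sum_{j\in I}\bxi_jA^{k_j-k_1}
\quad\text{and}\quad
\bze=\sum_{j\in J}\bxi_jA^{k_j-k_1},
$$
so that
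$$
Y_I=e_{\bet A^{k_1}}
\quad\text{and}\quad
Y_IY_J=e_{(\bet+\bze)A^{k_1}}.
$$
Along the sequence, $\bet$ is constant, and $\bze\to\bo$ by (\ref{Eq:norm}).
If $\bet=\bo$, then $Y_I=1$.
If $\bet\ne\bo$, then both frequencies in the last display have norm at least
$q^{k_1}(\|\bet\|-\|\bze\|)\to\infty$.
As the density is band-limited, $EY_I=E(Y_IY_J)=0$ eventually.

In either case $E(Y_IY_J)=EY_I\,EY_J$ eventually.
There are only finitely many pairs $(I,J)$, so (K1) gives $\kappa(Y_1,\dots,Y_r)=0$
far enough along the sequence. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:poly}
Under $P_\Gamma$, the law of $X_N^a$ converges to $N(0,\sigma^2(f_a))$ as $N\to\infty$,
and $E_\Gamma(X_N^a)^2\to\sigma^2(f_a)$.
\end{proposition}

\begin{proof}
We first work under an arbitrary band-limited density. For $r\ge3$, consider
$$
\kappa_r(X_N^a)=N^{-r/2}\sum_{k_1,\dots,k_r=1}^N\kappa(g_{k_1},\dots,g_{k_r}).
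$$
The summands are bounded in terms of $r$ and $\sup|f_a|$, and by Lemma \ref{lem:vanish}
at most $N(2L_r+1)^{r-1}$ of them are non-zero.
Hence $\kappa_r(X_N^a)=O(N^{1-r/2})\to0$.

For each fixed $\bet\ne\bo$, (\ref{Eq:norm}) gives $Ee_{\bet A^k}=0$ for all large $k$.
Since $\widehat f(\bo)=0$, it follows that for each fixed $l\ge0$ and all large $k$,
$$
Eg_k=0\quad\text{and}\quad\kappa(g_k,g_{k+l})=E(g_kg_{k+l})=c_l(f_a).
$$
Thus $\kappa_1(X_N^a)\to0$. By Lemma \ref{lem:vanish} with $r=2$, we have $c_l(f_a)=0$ for
$l>L_2$, and
$$
\kappa_2(X_N^a)=\sum_{l=0}^{L_2}\frac{2-\delta_{0,l}}N\sum_{k=1}^{N-l}\kappa(g_k,g_{k+l})
\to\sigma^2(f_a).
$$
By (K2), the moments and the law of $X_N^a$ converge to those of $N(0,\sigma^2(f_a))$
under every band-limited density.

Now let $\varphi$ be bounded and continuous. For all $N$ we have
$$
\biggl|E_\Gamma\varphi(X_N^a)-\int\varphi(X_N^a)\,(w_\Gamma*\rho_\lambda)\,d\bx\biggr|
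\le\sup|\varphi|\,\|w_\Gamma-w_\Gamma*\rho_\lambda\|_{L^1(\mathbf R^d)}.
$$
Letting $N\to\infty$ and then $\lambda\to\infty$, we obtain the convergence in law under
$P_\Gamma$ from (\ref{Eq:approx}).
Moreover, $E_\Gamma(X_N^a)^4\le D\int(X_N^a)^4\rho\,d\bx$ is bounded in $N$,
because $\rho$ is band-limited.
Hence $\{(X_N^a)^2\}_N$ is uniformly integrable under $P_\Gamma$,
and the second moments converge as well.
\end{proof}

\section{Variance control}\label{sec:var}

\begin{lemma}\label{lem:var}
The series (\ref{Eq:lv}) converges absolutely, and $\sigma^2(f_a)\to\sigma^2(f)$ as $a\to\infty$.
There is a constant $C$, independent of $N$ and $a$, such that
\begin{equation}\label{Eq:varcntl}
E_\Gamma(X_N-X_N^a)^2\le C\|f-f_a\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
For $l\ge0$, put
$$
\tau_l=\biggl(\sum_{\|\bxi\|>q^l/2}|\widehat f(\bxi)|^2\biggr)^{1/2}.
$$
Take $M$ such that $\|\bxi\|\le M\max_i|\xi_i|$ for all $\bxi$.
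Then $\tau_l\le\|f-f_{2^{m(l)}}\|_{L^2}$, where $m(l)=\lfloor\log_2(q^l/(2M))\rfloor$.
The sequence $m(l)$ tends to infinity and takes each value at most $1+1/\log_2q$ times.
Hence $T=\sum_{l\ge0}\tau_l$ is finite by (\ref{Eq:dini}).

Let $h$ be either $f$ or $f_b-f_a$ with $b>a$, and put
$$
B_l(h)=\sum_{\substack{\bxi,\bxi'\in\mathbf Z^d\\ \|\bxi+\bxi'A^l\|<1/2}}
|\widehat h(\bxi)\widehat h(\bxi')|.
$$
By (\ref{Eq:norm}), distinct points of $\mathbf Z^d$ are at distance at least one,
and so are their images under $A^l$.
Therefore each $\bxi$ occurs in this sum with at most one $\bxi'$,
and each $\bxi'$ with at most one $\bxi$.
In a non-zero term we have $\bxi'\ne\bo$, and hence $\|\bxi\|>q^l-1/2\ge q^l/2$.
Since $|\widehat h|\le|\widehat f|$, the Cauchy-Schwarz inequality gives
$B_l(h)\le\tau_l\|h\|_{L^2}$, and so
\begin{equation}\label{Eq:B}
\sum_{l\ge0}B_l(h)\le T\|h\|_{L^2}.
\end{equation}
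For $h=f$, this shows that (\ref{Eq:lv}) converges absolutely as a series in $l$, $\bxi$, $\bxi'$.
As $\sigma^2(f_a)$ is the sum of its terms with $\bxi,\bxi'\in[-a,a]^d$,
we have $\sigma^2(f_a)\to\sigma^2(f)$.

For $h=f_b-f_a$, we use $|\widehat\rho|\le1$, (\ref{Eq:norm}), and (\ref{Eq:rho}) to obtain
$$
\biggl|\int h(A^k\bx)h(A^{k+l}\bx)\rho(\bx)\,d\bx\biggr|
=\biggl|\sum_{\bxi,\bxi'}\widehat h(\bxi)\widehat h(\bxi')\,
\widehat\rho\bigl((\bxi+\bxi'A^l)A^k\bigr)\biggr|
\le B_l(h)
$$
for $k\ge1$ and $l\ge0$. Expanding the square and applying (\ref{Eq:B}), we have
$$
E_\Gamma(X_N^b-X_N^a)^2\le D\int(X_N^b-X_N^a)^2\rho\,d\bx\le2DT\|f_b-f_a\|_{L^2}.
$$
Fix $N$ and let $b\to\infty$. By periodicity, $f_b\to f$ in $L^2$ on each of the bounded sets
$A^k\Gamma$. Since $A$ is invertible, $X_N^b\to X_N$ in $L^2(P_\Gamma)$.
This proves (\ref{Eq:varcntl}) with $C=2DT$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
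Put $\varepsilon_a=(C\|f-f_a\|_{L^2})^{1/2}$.
By (\ref{Eq:varcntl}), the distance between $X_N$ and $X_N^a$ in $L^2(P_\Gamma)$
is at most $\varepsilon_a$ for all $N$.
Hence Proposition \ref{prop:poly} gives
\begin{gather*}
\varlimsup_{N\to\infty}\bigl|(E_\Gamma X_N^2)^{1/2}-\sigma(f_a)\bigr|\le\varepsilon_a,
\\
\varlimsup_{N\to\infty}
\bigl|E_\Gamma\exp(\iu uX_N)-\exp(-u^2\sigma^2(f_a)/2)\bigr|\le|u|\varepsilon_a
\quad(u\in\mathbf R).
\end{gather*}
As $a\to\infty$, we have $\varepsilon_a\to0$ and $\sigma^2(f_a)\to\sigma^2(f)$.
The first inequality thus proves (\ref{Eq:limvar}).
By the second one and L\'evy's continuity theorem, the law of $X_N$ under $P_\Gamma$
converges to $N(0,\sigma^2(f))$.
This is (\ref{Eq:CLT}) at every continuity point of $\Phi_{\sigma^2(f)}$,
that is, at every $t\ne0$, and also at $t=0$ when $\sigma^2(f)>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{akp}
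C. Aistleitner, Z. Kabluchko \& J. Prochno,
{\sl Arithmetic sensitivity of cumulant growth in lacunary sums:
transcendental versus algebraic ratio limits},
arXiv:2512.15501

\bibitem{bill}
P. Billingsley,
Probability and Measure, 3rd ed., Wiley, New York, 1995

\bibitem{bg}
M. Bj\"orklund \& A. Gorodnik,
{\sl Central limit theorems for group actions which are exponentially mixing of all orders},
arXiv:1706.09167

\bibitem{cohenconze}
G. Cohen \& J.-P. Conze,
{\sl Central limit theorem for commutative semigroups of toral endomorphisms},
arXiv:1304.4556

\bibitem{fortet}
R. Fortet,
{\sl Sur une suite \'egalement r\'epartie},
Studia Math., {\bf 9} (1940) 54--69

\bibitem{1994F}
K. Fukuyama,
{\sl The central limit theorem for Riesz-Raikov sums},
Probab. Theory Related Fields, {\bf 100} (1994) 57--75

\bibitem{2018F}
K. Fukuyama,
{\sl The central limit theorem for Riesz-Raikov sums II},
arXiv:1812.03269

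\bibitem{2015F}
K. Fukuyama \& N. Kuri,
{\sl The central limit theorem for complex Riesz-Raikov sums},
C. R. Math. Acad. Sci. Paris, {\bf 353} (2015) 749--753

\bibitem{kac}
M. Kac,
{\sl On the distribution of values of sums of the type $\sum f(2^kt)$},
Ann. of Math., {\bf 47} (1946) 33--49

\bibitem{leonov}
V. P. Leonov,
{\sl On the central limit theorem for ergodic endomorphisms of compact commutative groups},
Dokl. Akad. Nauk SSSR, {\bf 135} (1960) 258--261

\bibitem{pt}
G. Peccati \& M. S. Taqqu,
Wiener Chaos: Moments, Cumulants and Diagrams, Springer, Milan, 2011

\bibitem{petit}
B. Petit,
{\sl Le th\'eor\`eme limite central pour des sommes de Riesz-Raikov},
Probab. Theory Related Fields, {\bf 93} (1992) 407--438

\bibitem{ps}
J. Prochno \& M. Strzelecka,
{\sl Moderate deviation principles and mod-Gaussian convergence for lacunary trigonometric sums},
arXiv:2312.09137

\end{thebibliography}
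\end{document}
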